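# A converse to Qiao's theorem on limiting directions of Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiao proved that the set of limiting directions of the Julia set of a transcendental entire function of lower order $\mu$ contains an arc of length $\min\{2\pi,\pi/\mu\}$. We prove that this is the only restriction, even if the order is also prescribed. More generally, for every order and lower order we determine all possible pairs consisting of the set of transcendental directions and the set of Julia limiting directions. We also answer a question of Wang and Yao: a transcendental direction of a meromorphic function need not be a Julia limiting direction.

## 1. Introduction

Let $f$ be a transcendental entire or meromorphic function with Julia set $J(f)$, order $\rho(f)$ and lower order $\mu(f)$. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$. A direction $\theta\in\mathbb T$ is

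* a *Julia limiting direction* if there are $z_n\in J(f)$ with $z_n\to\infty$ and $\arg z_n\to\theta$;
* a *transcendental direction* if there are $z_n\to\infty$ with $\arg z_n\to\theta$ and $\log|f(z_n)|/\log|z_n|\to+\infty$.

These directions form nonempty compact sets $L(f)$ and $TD(f)$, respectively. The *inverse problem* asks which sets occur as $L(f)$. Write
$$\ell(\mu)=\min\{2\pi,\pi/\mu\},\qquad \ell(0)=2\pi,\quad \ell(\infty)=0 .$$

### Previous results

Qiao [Q] proved that, for entire $f$, the set $L(f)$ contains a closed arc of length $\ell(\mu(f))$.

Wang and Yao [WY, Theorem 3] proved that
$$TD(f)\subset L(f)\qquad\text{for every transcendental entire } f. \tag{1}$$
They also proved this inclusion for meromorphic functions with a direct tract, and asked whether it holds for all meromorphic functions.

In the same paper they solved the inverse problem for infinite lower order: every nonempty compact set occurs. For finite order $\rho>1/2$ they realised finite unions of arcs, *each* of length at least $\pi/\rho$. They also gave an example of order one, suggested by Bergweiler, with $L(f)=[\pi/2,3\pi/2]\cup\{0\}$. They left the finite order problem open.

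Recently Huang, Wang and Yao [HWY] realised every nonempty compact set in the Eremenko–Lyubich class $\mathcal B$, in general with infinite lower order. They also realised, in $\mathcal B$ and with $\mu(f)=\rho(f)=\rho<\infty$, every finite union of arcs each of length at least $\pi/\rho$.

### New results

We solve the inverse problem for entire functions of every order and lower order.

**Theorem A.** *Let $0\le\mu\le\rho\le\infty$. A nonempty compact set $E\subset\mathbb T$ equals $L(f)$ for some transcendental entire function $f$ with $\mu(f)=\mu$ and $\rho(f)=\rho$ if and only if $E$ contains a closed arc of length $\ell(\mu)$.*

Thus one long arc suffices, and the rest of $E$ is arbitrary. For example, the union of a half-circle and any Cantor set is $L(f)$ for a function of order one.

Theorem A follows from the next result, by taking $T$ to be an arc of length $\ell(\mu)$ in $E$.

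**Theorem B.** *Let $0\le\mu\le\rho\le\infty$, and let $T,E\subset\mathbb T$ be nonempty and compact. There is a transcendental entire function $f$ with*
$$\mu(f)=\mu,\qquad \rho(f)=\rho,\qquad TD(f)=T,\qquad L(f)=E$$
*if and only if $T\subset E$ and every component of $T$ has length at least $\ell(\mu)$.*

The question of Wang and Yao about meromorphic functions has a negative answer.

**Theorem C.** *Let $\beta=\pi/32$. There is a transcendental meromorphic function $f$ of order zero with $TD(f)=[-\beta,\beta]$ and $L(f)=\{-\beta,\beta\}$.*

We impose no condition on singular values, so we do not address the inverse problem within $\mathcal B$.

### Method

By the Phragmén–Lindelöf principle, short components of $L(f)$ cannot be produced by making $f$ grow rapidly. We instead arrange that $f(z)\sim1/z$ in all directions outside $T$. In those directions, $J(f)$ near $\infty$ is a copy of $J(f)$ near $0$. We then prescribe $J(f)$ near $0$ by placing a suitable star-shaped wandering compact set there.

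Wandering sets of prescribed shape were constructed, without growth control, by Boc Thaler [BT] and by Martí-Pete, Rempe and Waterman [MRW]. We use their idea of letting the set escape while nearby points are sent back to a bounded region. Glücksam and Pardo-Simón [GP] realised bounded simply connected domains with analytic boundary as wandering domains of functions of any order in $(0,1)$. We need irregular sets, sharp growth, and decay outside a sector of the critical opening $\pi/\mu$, all at once. The peak functions of Section 3 provide this.

Throughout, $f^n$ denotes an iterate, $M(r,f)$ is the maximum modulus, and $D(x,r)$ is an open disc. A compact set is *full* if its complement is connected.

## 2. Necessity, and the case $\mu\le1/2$

Let $f$ be transcendental entire of lower order $\mu$. The inclusion $TD(f)\subset L(f)$ is (1).

Suppose that a component $[a,b]$ of $TD(f)$ has length less than $\ell(\mu)$. Choose $\theta_1<a\le b<\theta_2$ with $\theta_1,\theta_2\notin TD(f)$ and $\theta_2-\theta_1<\ell(\mu)$. For some positive integer $k$, we have $f(z)=O(|z|^k)$ on the rays $\arg z=\theta_1,\theta_2$.

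Let $P$ be the Taylor polynomial of $f$ at $0$ of degree $k-1$. The entire function $(f-P)/z^k$ is bounded on both rays and has lower order $\mu<\pi/(\theta_2-\theta_1)$. The Phragmén–Lindelöf theorem needs the growth bound only on a sequence of circles, so this function is bounded between the rays. This contradicts $a\in TD(f)$, and proves necessity in Theorem B.

If $\mu\le1/2$, the conditions force $T=E=\mathbb T$. By necessity, any transcendental entire function of lower order $\mu$ and order $\rho$ then has the required properties. The existence of such functions is classical; it follows, for example, from [C].

**In Sections 3–6 we fix $\mu\in(1/2,\infty]$.** Put
$$\alpha=\frac{\pi}{2\mu}\in[0,\pi),\qquad I=[-\alpha,\alpha].$$

## 3. Peak functions

For $j\ge1$ define increasing closed cones
$$Z_j=\begin{cases}\{re^{i\theta}: r\ge0,\ \operatorname{dist}(\theta,I)\ge1/j\},&\mu<\infty,\\ \{re^{i\theta}: r\ge0,\ \theta\in\mathbb T\setminus(0,1/j)\},&\mu=\infty.\end{cases}$$
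Call an entire function $h$ *negligible* if $h(z)=O(|z|^{-2})$ as $z\to\infty$ in each $Z_j$ and, when $\mu<\infty$, also $\log^+M(r,h)=O(r^\mu)$.

Let $\|h\|_j\in[0,\infty]$ be the maximum of
$$\sup_{|z|\le j}|h(z)|,\qquad \sup_{z\in Z_j}(1+|z|)^2|h(z)|,\qquad \sup_{z\in\mathbb C}|h(z)|e^{-|z|^\mu},$$
where the last term is omitted if $\mu=\infty$. The following is immediate.

$(\ast)$ *Suppose that the functions $h_k$ are negligible and that, for each $j$, we have $\|h_k\|_j\le2^{-k}$ for all large $k$. Then $\sum h_k$ converges locally uniformly to a negligible function.*

Put $t_n=n!$.

**Lemma 1.** *There are points $x_n$ and entire functions $b$ and $\Phi_n$ with the following properties, where $D_n=D(x_n,1)$.*

**(a)** *If $\mu<\infty$, then $x_n=t_n\zeta$ for a fixed $\zeta\ne0$ with $\arg\zeta=\alpha$. If $\mu=\infty$, then $x_n=t_n+it_n^{3/4}$.*

**(b)** *The function $b$ is negligible, $b(0)=1$, and $\sup_{D_n}|b|=O(t_n^{-2})$.*

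**(c)** $\sup_{D_n}|\Phi_n-1|=O(t_n^{-5/4})$.

**(d)** *Let $p_n$ be polynomials such that, for some $c>0$,*
$$|p_n(w)|\le(2+|w|)^{cn^2}\qquad(w\in\mathbb C,\ n\ge1). \tag{2}$$
*Put $h_n(z)=p_n(z-x_n)\Phi_n(z)$. For all large $n$, the function $h_n$ is negligible and*
$$|h_n(z)|\le2^{-n}(1+|z|)^{-2}\qquad\Big(z\in\bigcup_{k\ne n}D_k\Big). \tag{3}$$
*Moreover, for each $j$ we have $\|h_n\|_j\le2^{-n}$ for all large $n$.*

### Proof for $\mu<\infty$

Let
$$S=\{z\neq0:|\arg z|<\alpha\},\qquad W=\mathbb C\setminus S,\qquad W_1=\{z:\operatorname{dist}(z,W)\le1\}.$$
The set $W_1$ is star-shaped about $0$ and contains the closed unit disc.

The Mittag-Leffler function $\Psi(z)=\sum_{n\ge0} z^n/\Gamma(1+n/\mu)$ is bounded on $W$ and equals $\mu\exp(z^\mu)+O(1)$ on $S$; see [GO]. Take $a=2/\sin\alpha$. The sector $a+S$ has distance $2$ from $W$, so $\Psi(z-a)$ is bounded on $W_1$. Hence
$$B_0(z)=\frac{(\Psi(z-a)-\Psi(-a))^2}{z}$$
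is a nonconstant entire function that vanishes at $0$ and is $O(1/|z|)$ on $W_1$.

The maximum of $|B_0|$ on $W$ is therefore attained, and only at points of $\partial W\setminus\{0\}$. By symmetry in the real axis, it is attained at a point $\zeta$ with $\arg\zeta=\alpha$. Put $B=B_0/B_0(\zeta)$. Then
$$B(0)=0,\quad B(\zeta)=1,\quad |B|<1\ \text{ on }\operatorname{int}W,\quad |B(z)|\le\frac{C}{2+|z|}\ \text{ on }W_1, \tag{4}$$
and, as $r\to\infty$,
$$\log M(r,B)=O(r^\mu),\qquad \log|B(re^{i\theta})|\sim2r^\mu\cos\mu\theta\quad(|\theta|<\alpha). \tag{5}$$

Let $b$ be $B$ divided by the first nonzero term of its Taylor series at $0$. Define
$$x_n=t_n\zeta,\qquad \Phi_n(z)=1-\big(1-B(z/t_n)^{n^4}\big)^2 .$$
Since $D_n$ and $Z_j$ lie in $W_1$, (a) and (b) hold. On $D_n$ we have $B(z/t_n)=1+O(1/t_n)$, so $\Phi_n-1=O(n^8t_n^{-2})$. This gives (c).

For (d), write $w=z/t_n$. Both $1+|z|$ and $2+|z-x_n|$ are at most $Ct_n(2+|w|)$, and $\log t_n\le n\log n$. So there are $\eta_n\to0$ such that, for all $z$,
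$$(1+|z|)^2|h_n(z)|\le3\,(2+|w|)^{\eta_nn^4}\max\big\{|B(w)|^{n^4},|B(w)|^{2n^4}\big\}. \tag{6}$$

Choose $\delta\in(0,1)$ such that $|B|\le1/2$ on
$$Y=\{w\in W_1:|w|\le\delta\text{ or }|w|\ge1/\delta\}.$$
Fix $j$. By (4) and compactness, $q_0:=\sup_{Y\cup Z_j}|B|<1$. For small $\eta>0$, (4) gives
$$(2+|w|)^\eta|B(w)|\le C^\eta q_0^{1-\eta}=:q<1\qquad(w\in Y\cup Z_j).$$
Thus, for all $n$ beyond a bound depending on $j$,
$$(1+|z|)^2|h_n(z)|\le3q^{n^4}\le2^{-n}\qquad(z\in t_nY\cup Z_j). \tag{7}$$
The set $t_nY$ contains the disc $|z|\le\delta t_n$ and all points of $W$ of modulus at least $t_n/\delta$. For large $n$ it also contains every $D_k$ with $k\ne n$, because $t_{n+1}/t_n\to\infty$.

Finally, if $|z|\ge\delta t_n$ and $n$ is large, then (5) and (6) give
$$\log|h_n(z)|\le C'n^4t_n^{-\mu}|z|^\mu\le\tfrac12|z|^\mu\le|z|^\mu-n .$$
Together with (7), this proves (d). ∎

### Proof for $\mu=\infty$

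Let $\Sigma=\{z:\operatorname{Re}z>0,\ |\operatorname{Im}z|\le\pi\}$. By [H, Lemma 4.1], there is an entire function $H$ such that, as $z\to\infty$,
$$H(z)=\exp(e^z+z)+O(z^{-2})\ \text{ in }\Sigma,\qquad H(z)=O(z^{-2})\ \text{ outside }\Sigma. \tag{8}$$
Define $x_n$ as in (a). Choose $a$ with $\operatorname{Re}a>0$, $\operatorname{Im}a>\pi$ and $H(-a)\ne0$, and put $b(z)=H(z-a)/H(-a)$. The half-strip $a+\Sigma$ meets each $Z_j$ in a bounded set and meets only finitely many $D_n$. So (b) holds.

With $r_n=t_n^{2/3}$, define
$$\Phi_n(z)=1-\Big(1-b\Big(\frac{z-x_n}{r_n}\Big)^{n^4}\Big)^2 .$$
On $D_n$ we have $\Phi_n-1=O(n^8t_n^{-4/3})$, which gives (c).

Let $y_n=t_n^{3/4}$ and
$$\Sigma_n=\{z:\operatorname{Re}z>t_n/2,\ |\operatorname{Im}z-y_n|<y_n/2\}.$$
For large $n$ this set contains $x_n+r_n(a+\Sigma)$. Let $z\notin\Sigma_n$ and $d=|z-x_n|$. Then $d\ge y_n/2$, so $t_n\le(2d)^{4/3}$ and $r_n\le(2d)^{8/9}$. For large $n$ it follows that
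$$\Big|b\Big(\frac{z-x_n}{r_n}\Big)\Big|\le C\frac{r_n^2}{d^2}\le d^{-1/9},\qquad 1+|z|\le d^2,\qquad 2+d\le d^2 .$$
Hence
$$(1+|z|)^2|h_n(z)|\le3d^{\,4+2cn^2-n^4/9}\le2^{-n}\qquad(z\notin\Sigma_n).$$
Every set $\Sigma_n\cap Z_j$ is bounded. For large $n$, the set $\Sigma_n$ misses all $D_k$ with $k\ne n$. For fixed $j$ and large $n$, it also misses $Z_j$ and the disc $|z|\le j$. This proves (d). ∎

## 4. Creating a wandering set by a negligible perturbation

**Proposition 2.** *Let $K$ be a nonempty full compact set, and let $g$ be an entire function with $\sum_n\sup_{D_n}|g|<\infty$. There are $\kappa>0$ and a negligible function $h$ such that the iterates of $f=g+h$ tend to $\infty$ uniformly on $\kappa K$ and are not normal near any point of $\partial(\kappa K)$.*

*Proof.* For an entire function $F$, put
$$\psi_n^F(w)=F(x_n+w)-x_{n+1},\qquad \varepsilon_n(F)=\sup_{|w|<1}|\psi_n^F(w)-w| .$$
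Thus $\varepsilon_n(F)$ measures how far $F$ is from translating $D_n$ onto $D_{n+1}$.

**Step 1: the initial function.** Apply Lemma 1(d) to $p_n(w)=x_{n+1}+w$, and put $F_*=g+\sum_{n\ge n_*}h_n$ with $n_*$ large. By $(\ast)$, $F_*-g$ is negligible. By Lemma 1(c) and (3),
$$\varepsilon_n(F_*)\le\sup_{D_n}|g|+O(t_{n+1}t_n^{-5/4})+O(t_n^{-2}),$$
so $\sum\varepsilon_n(F_*)<\infty$.

For a large integer $\nu$, put
$$F_0(z)=F_*(z)+(x_\nu-F_*(0))\,b(z)+c_0\,z\,b(z)^2,$$
where $c_0\in\{0,1\}$ is chosen so that $F_0'(0)\ne0$. Then $F_0(0)=x_\nu$ and $F_0-g$ is negligible. For $n\ge\nu$ we have
$$\varepsilon_n(F_0)\le\varepsilon_n(F_*)+Ct_\nu t_n^{-2},$$
with $C$ independent of $\nu$. Fix $\nu$ so large that $\sum_{n\ge\nu}\varepsilon_n(F_0)<1/8$.

For entire $F$ and $n\ge\nu$, write
$$\varphi_n^F=F^{\,n-\nu+1}-x_n,\qquad\text{so that}\qquad\varphi_{n+1}^F=\psi_n^F\circ\varphi_n^F .$$
In particular,
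$$|\varphi_{n+1}^F(z)-\varphi_n^F(z)|\le\varepsilon_n(F)\qquad\text{whenever }|\varphi_n^F(z)|<1. \tag{9}$$

Choose a disc $U_0$ about $0$ on which $F_0$ is injective and $|\varphi_\nu^{F_0}|<1/4$. By (9), $|\varphi_n^{F_0}|<3/8$ on $U_0$ for all $n\ge\nu$. Cauchy's estimate gives $|(\psi_n^{F_0})'(w)-1|\le2\varepsilon_n(F_0)$ for $|w|\le1/2$. Since $\prod_{n\ge\nu}(1-2\varepsilon_n(F_0))\ge3/4$, we get
$$|\varphi_n^{F_0}(z)-\varphi_n^{F_0}(z')|\ge\tfrac34|F_0(z)-F_0(z')|\qquad(z,z'\in U_0). \tag{10}$$
Choose $\kappa>0$ with $\kappa K\subset U_0$. For the rest of the proof, we write $K$ in place of $\kappa K$.

Call an entire function $F$ *admissible* if

* $F-g$ is negligible and $\sum\varepsilon_n(F)<\infty$;
* there is an open set $U\supset K$ such that $\sup_{n\ge\nu}\sup_U|\varphi_n^F|<1$ and $\varphi^F:=\lim_n\varphi_n^F$ is injective on $U$.

The limit exists and is uniform on $U$ by (9). By (10), $F_0$ is admissible.

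**Step 2: sending nearby points back.**

*Claim. Let $F$ be admissible and $j\ge1$. There are a finite set $P$, with every point of $\partial K$ within $1/j$ of $P$, and entire functions $G_N$, such that*

* *$\|G_N-F\|_i\to0$ as $N\to\infty$, for every $i$;*
* *for all large $N$, the function $G_N$ is admissible and $|G_N^{\,N-\nu+2}|<2$ on $P$.*

Let $U$ be as in the definition of admissibility. Put $\varphi=\varphi^F$ and $s=\sup_{n\ge\nu}\sup_U|\varphi_n^F|<1$. As $K$ is full, we may shrink $U$ so that all its components are simply connected. The same then holds for $\varphi(U)$.

Choose a finite set $P\subset U\setminus K$ with every point of $\partial K$ within $1/j$ of $P$. The set $K\cup P$ is full. By Runge's theorem there is a polynomial $q$ with $|q|<1/10$ on $K$ and $|q-1|<1/10$ on $P$. Apply Runge's theorem again, to $q\circ\varphi^{-1}$ on $\varphi(U)$. We obtain a polynomial $Q$ and a compact neighbourhood $V\subset U$ of $K$ such that
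$$|Q\circ\varphi|<\tfrac1{10}\ \text{ on }V,\qquad |Q\circ\varphi-1|<\tfrac1{10}\ \text{ on }P. \tag{11}$$

We amplify this separation with the standard majority polynomials
$$A_k(t)=\sum_{i=k+1}^{2k+1}\binom{2k+1}{i}t^i(1-t)^{2k+1-i}.$$
They satisfy $A_k(t)+A_k(1-t)=1$ and $|A_k(t)|\le(1+2|t|)^{2k+1}$. For $|t|\le1/10$ we have $|A_k(t)|\le4^k(11/100)^k$. Hence
$$|A_k(t)|\le2^{-k}\ \text{ if }|t|\le\tfrac1{10},\qquad |A_k(t)-1|\le2^{-k}\ \text{ if }|t-1|\le\tfrac1{10}. \tag{12}$$

Since $Q$ is fixed, the polynomials $p_N(w)=-x_{N+1}A_{N^2}(Q(w))$ satisfy (2). Define
$$G_N(z)=F(z)+p_N(z-x_N)\Phi_N(z).$$
By Lemma 1(d), $\|G_N-F\|_i\to0$ for every $i$. Also, for large $N$, the function $G_N-g$ is negligible and
$$\varepsilon_n(G_N)\le\varepsilon_n(F)+C2^{-N}t_n^{-2}\qquad(n\ne N). \tag{13}$$
In particular $\sum_n\varepsilon_n(G_N)<\infty$. We now follow the orbit of $X=V\cup P$ under $G_N$.

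*Before the disc $D_N$.* Let $0<\sigma<(1-s)/2$, and choose $n_1\ge\nu$ with $\sum_{n\ge n_1}\varepsilon_n(F)<\sigma$. For large $N$, locally uniform convergence and (13) give
$$\max_{\nu\le n\le n_1}\sup_X|\varphi_n^{G_N}-\varphi_n^F|<\sigma,\qquad \sum_{n_1\le n<N}\varepsilon_n(G_N)<\sigma .$$
By (9) and induction, for $n_1\le n\le N$ we have on $X$
$$|\varphi_n^{G_N}-\varphi_{n_1}^{G_N}|\le\sum_{n_1\le k<n}\varepsilon_k(G_N)<\sigma,\qquad |\varphi_n^{G_N}|<s+2\sigma<1 .$$
Since $|\varphi_{n_1}^F-\varphi|<\sigma$, it follows that $|\varphi_N^{G_N}-\varphi|<3\sigma$ on $X$. As $\sigma$ can be arbitrarily small,
$$\varphi_N^{G_N}\to\varphi\ \text{ uniformly on }X,\qquad \limsup_{N\to\infty}\ \max_{\nu\le n\le N}\ \sup_X|\varphi_n^{G_N}|\le s. \tag{14}$$

*At the disc $D_N$.* Let $z\in X$ and $w=\varphi_N^{G_N}(z)$. Uniformly in $z$,
$$G_N^{\,N-\nu+2}(z)=G_N(x_N+w)=w+x_{N+1}\big(1-A_{N^2}(Q(w))\,\Phi_N(x_N+w)\big)+o(1).$$
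By (11) and (14), for large $N$ we may apply (12) with $t=Q(w)$. We also have Lemma 1(c), and both $|x_{N+1}|2^{-N^2}$ and $|x_{N+1}|t_N^{-5/4}$ tend to $0$. Therefore, uniformly in $z$,
$$G_N^{\,N-\nu+2}(z)=\begin{cases}x_{N+1}+w+o(1),&z\in V,\\ w+o(1),&z\in P.\end{cases}$$
So $|G_N^{\,N-\nu+2}|<2$ on $P$ for large $N$, and $\varphi_{N+1}^{G_N}\to\varphi$ uniformly on $V$.

*After the disc $D_N$.* By (13), $\sum_{n>N}\varepsilon_n(G_N)\to0$. Using (9) again, we get
$$\sup_{n>N}\ \sup_V|\varphi_n^{G_N}-\varphi|\to0\qquad(N\to\infty).$$
With (14), this shows that $\sup_{n\ge\nu}\sup_V|\varphi_n^{G_N}|<1$ for large $N$, and that $\varphi^{G_N}\to\varphi$ uniformly on $V$.

Fix an open set $U'\supset K$ with closure in $\operatorname{int}V$. Since $\varphi$ is injective and holomorphic on $\operatorname{int}V$, the holomorphic maps $\varphi^{G_N}$ are injective on $U'$ for large $N$. Thus $G_N$ is admissible, and the claim is proved.

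**Step 3: passing to the limit.** Starting from $F_0$, apply the claim repeatedly. We obtain admissible functions $F_j$, finite sets $P_j$ and integers $k_j\ge j$ such that

* $\|F_j-F_{j-1}\|_j\le2^{-j}$;
* every point of $\partial K$ is within $1/j$ of $P_j$;
* $|F_j^{\,k_i}|<2$ on $P_i$ for $1\le i\le j$.

The inequalities with $i<j$ can be kept because they are strict, there are finitely many of them, and $G_N\to F_{j-1}$ locally uniformly.

By $(\ast)$, the functions $F_j$ converge locally uniformly to an entire function $f$ with $f-g$ negligible. For each fixed $n\ge\nu$, letting $j\to\infty$ gives $f^{\,n-\nu+1}(K)\subset\overline{D_n}$. So $f^n\to\infty$ uniformly on $K$. In the same way, $|f^{k_i}|\le2$ on $P_i$ for every $i$.

Let $z\in\partial K$, and choose $z_i\in P_i$ with $z_i\to z$. Then $f^{k_i}(z)\to\infty$, whereas $|f^{k_i}(z_i)|\le2$. So the iterates are not spherically equicontinuous at $z$. ∎

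## 5. Prescribing growth and transcendental directions

Let $\rho\in[\mu,\infty]$. Let $T$ be a nonempty compact set whose components all have length at least $2\alpha=\ell(\mu)$.

Conjugating a function by a rotation rotates both $TD(f)$ and $L(f)$, and preserves growth. So, if $T\ne\mathbb T$, we may assume that
$$\alpha\in T,\qquad(\alpha,\alpha+\delta_0)\cap T=\varnothing\quad\text{for some }\delta_0>0. \tag{15}$$
Then $I\subset T$. Hence the cone over any compact subset of $\mathbb T\setminus T$ lies in some $Z_j$.

As in [WY], we use sums of rotated model functions.

**Lemma 3.** *There is an entire function $g$ such that, for every negligible $h$, the function $f=g+h$ satisfies $\mu(f)=\mu$, $\rho(f)=\rho$, $TD(f)=T$, and*
$$zf(z)\to1\quad\text{as }z\to\infty\text{ with }\arg z\text{ in any compact subset of }\mathbb T\setminus T. \tag{16}$$
*If $T\ne\mathbb T$, then also $\sum_n\sup_{D_n}|g|<\infty$.*

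*Proof.* We take
$$g(z)=g_1(z)+\frac{1-b(z)}z .$$
The second term is entire. It equals $1/z+O(|z|^{-3})$ on each $Z_j$, and it is $O(1/t_n)$ on $D_n$. We construct $g_1$ with two properties.

(i) $g_1(z)=O(|z|^{-2})$ on the cone over each compact subset of $\mathbb T\setminus T$ and, if $T\ne\mathbb T$, on $\bigcup D_n$.

(ii) For every negligible $h$, we have $\mu(f)=\mu$, $\rho(f)=\rho$ and $T\subset TD(f)$.

Property (i) gives the summability and (16), and (16) gives $TD(f)\subset T$. So (i) and (ii) prove the lemma.

**The case $\mu=\infty$.** Let $(\theta_k)$ be a finite or infinite dense sequence of distinct points of $T$. With $H$ as in (8), put
$$g_1(z)=\sum_k a_kH(e^{-i\theta_k}z).$$
Here $0<a_k\le2^{-k}$ is chosen so that the $k$-th term has modulus at most $2^{-k}$ on the disc $|z|\le k$ and on the rays $\arg z=\theta_i$ with $i<k$.

At points at distance more than $\pi$ from the cone over $T$, we have $|g_1(z)|\le C(1+|z|)^{-2}$. By (15) and Lemma 1(a), this gives (i).

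Every ray lies in some $Z_j$, so $f-g_1$ is bounded on every ray. Hence, for each $k$,
$$f(re^{i\theta_k})=a_k\exp(e^r+r)+O(1)\qquad(r\to\infty).$$
Since $TD(f)$ is closed, (ii) follows.

**The case $\mu<\infty$.** Write $T$ as a finite union of possibly overlapping arcs $I+\tau$, where $\tau$ runs over a finite set $\mathcal R$. Put
$$W_T=\bigcap_{\tau\in\mathcal R}e^{i\tau}W_1 .$$
This set is star-shaped about $0$. It contains the closed unit disc, the cone over $\mathbb T\setminus T$ and, if $T\ne\mathbb T$, all the discs $D_n$.

Choose $\tau_k\in\mathcal R$ and interior points $\theta_k$ of $I+\tau_k$, such that every point of $T$ is a subsequential limit of $(\theta_k)$. Put $B_k(z)=c_1B(e^{-i\tau_k}z)$, with $c_1>0$ small and fixed. By (4) and (5), there are $C,R\ge1$, independent of $k$, such that

* $|B_k(z)|\le\frac12\min\{1,1/|z|\}$ on $W_T$;
* $|B_k(z)|\le\exp(C|z|^\mu)$ on $\mathbb C$;
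* $\log M(r,B_k)\ge r^\mu$ for $r\ge R$.

By (5), we can choose $w_k$ with $\arg w_k=\theta_k$, $|w_k|\ge1$ and $|B_k(w_k)|>1$. Put
$$\gamma_k=\min\{1,\ |w_k|^{-\mu}\log|B_k(w_k)|\}>0.$$

Let $\rho_k=\rho$ if $\rho<\infty$, and $\rho_k=\mu+k$ otherwise. For numbers $s_k\ge3^k$, write
$$d_k=\lceil s_k^{\rho_k}\log s_k\rceil,\qquad \lambda_k=d_ks_k^{-\mu},\qquad\lambda_0=0 .$$
Since $\lambda_k\ge\log s_k$, we can choose the $s_k$ inductively so large that
$$\gamma_k\lambda_k\ge C\lambda_{k-1}+k,\qquad s_{k+1}\ge\max\{e^{\lambda_k},\,2Rs_k,\,s_k|w_k|\}. \tag{17}$$
Then $(\lambda_k)$ is increasing, $\lambda_k\ge k$, and $d_k\ge\max\{2,k,\sqrt{s_k}\}$. Define
$$u_k(z)=B_k(z/s_k)^{d_k},\qquad g_1=\sum_{k\ge1}u_k .$$

We have $|u_k(z)|\le2^{-k}$ for $|z|\le s_k$, so $g_1$ is entire. On $W_T$ we have $|u_k(z)|\le2^{-d_k}s_k^2|z|^{-2}$, and $\sum2^{-d_k}s_k^2<\infty$. This proves (i).

For all $z$ we have $|u_k(z)|\le\exp(C\lambda_k|z|^\mu)$. So for $1\le|z|\le s_{k+1}$, (17) and the inequality $2k\le e^k$ give
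$$|g_1(z)-u_k(z)|\le k\exp(C\lambda_{k-1}|z|^\mu)\le\tfrac12\exp(\gamma_k\lambda_k|z|^\mu).$$
With $z_k=s_kw_k$, it follows that
$$M(r,g_1)\le2\exp(C\lambda_kr^\mu)\qquad(1\le r\le s_{k+1}), \tag{18}$$
$$M(r,g_1)\ge\tfrac12\exp(\lambda_kr^\mu)\qquad(Rs_k\le r\le s_{k+1}), \tag{19}$$
$$|g_1(z_k)|\ge\tfrac12\exp(k|z_k|^\mu). \tag{20}$$

By (19) and monotonicity, $M(r,g_1)\ge\frac12\exp(\lambda_k(r/R)^\mu)$ for $Rs_k\le r\le Rs_{k+1}$. Hence
$$r^{-\mu}\log M(r,g_1)\to\infty. \tag{21}$$
At $r=s_{k+1}$ we have $\lambda_k\le\log r$. So (18) and (21) give $\mu(g_1)=\mu$.

Taking $r=Rs_k$ in (19) gives $\rho(g_1)\ge\rho$. If $\rho<\infty$, then $\lambda_k\le2r^{\rho-\mu}\log r$ for $r\ge s_k$, and (18) gives $\rho(g_1)\le\rho$.

Finally, $\log^+M(r,f-g_1)=O(r^\mu)$. By (21), $f$ has the same order and lower order as $g_1$. By (20), $\log|f(z_k)|/\log|z_k|\to\infty$. Since $\arg z_k=\theta_k$, we get $T\subset TD(f)$. This proves (ii). ∎

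## 6. Proof of Theorem B

It remains to prove sufficiency for $\mu>1/2$. If $T=\mathbb T$, then $E=\mathbb T$, and by (1) the function $g$ of Lemma 3 works. So assume that $T\ne\mathbb T$ and that (15) holds.

Let $(\vartheta_k)$ be a finite or infinite dense sequence of distinct points of $E$. Define
$$K=\{re^{-i\theta}:\theta\in\mathbb T,\ 0\le r\le\operatorname{dist}(\theta,E)\}\ \cup\ \bigcup_k\{re^{-i\vartheta_k}:0\le r\le1/k\}.$$
This set is compact and star-shaped about $0$, hence full. It satisfies
$$re^{-i\theta}\in\operatorname{int}K\quad\text{if }0<r<\operatorname{dist}(\theta,E), \tag{22}$$
$$re^{-i\vartheta_k}\in\partial K\quad\text{if }0<r\le1/k. \tag{23}$$
For (23), note that $re^{-i\theta}\notin K$ whenever $|\theta-\vartheta_k|<r$ and $\theta$ is none of the countably many $\vartheta_i$.

Apply Proposition 2 to $K$ and the function $g$ of Lemma 3. We obtain $\kappa>0$ and an entire function $f$ that satisfies (16) and has
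$$\mu(f)=\mu,\qquad\rho(f)=\rho,\qquad TD(f)=T .$$
In particular, $f$ is transcendental. The interior of $\kappa K$ lies in the Fatou set, and $\partial(\kappa K)\subset J(f)$. We use the complete invariance of $J(f)$ to show that $L(f)=E$.

**$L(f)\subset E$.** Let $\theta\notin E$, and let $z_n\to\infty$ with $\arg z_n\to\theta$. Since $\theta\notin T$, (16) shows that $f(z_n)$ is eventually nonzero, that $f(z_n)\to0$, and that $\arg f(z_n)\to-\theta$. By (22), $f(z_n)\in\operatorname{int}(\kappa K)$ for large $n$. Then $z_n\notin J(f)$. Hence $\theta\notin L(f)$.

**$E\subset L(f)$.** By (1), $T\subset L(f)$. Suppose that $\vartheta_k\notin T$. By (16), $rf(rz)\to1/z$ as $r\to\infty$, uniformly for $z$ in a small disc about $e^{i\vartheta_k}$. By Hurwitz's theorem, for large $r$ there are points $z_r\to e^{i\vartheta_k}$ with
$$f(rz_r)=r^{-1}e^{-i\vartheta_k}.$$
By (23), this value lies in $\partial(\kappa K)\subset J(f)$ for large $r$. So $rz_r\in J(f)$, and $\vartheta_k\in L(f)$.

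The points $\vartheta_k\notin T$ are dense in $E\setminus T$, and $L(f)$ is closed. Thus $E\subset L(f)$. This proves Theorem B, and with it Theorem A. ∎

**Remark.** Proposition 2, Lemma 3 and a linear conjugation also give a version of the uniformly escaping compact sets of [MRW] with prescribed growth. For every nonempty full compact set $K$ and all $1/2<\mu\le\rho\le\infty$, there is an entire function of lower order $\mu$ and order $\rho$ such that $\partial K\subset J(f)$ and $f^n\to\infty$ uniformly on $K$.

## 7. Proof of Theorem C

The notation of this section is independent of the preceding ones. Let $\beta=\pi/32$ and $V=\{z\ne0:|\arg z|<\beta\}$. Let $t$ be large and $\Lambda=\log t$. In Steps 1 and 2, asymptotic notation refers to $t\to\infty$.

**Step 1: a model function.** Put
$$v=(z/t^2)^8,\qquad u=t^3\Lambda^2\frac{v}{1+v^2},\qquad G_t(z)=-u\exp\Big(\frac{u}{6t^3}\Big).$$
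On $\overline V$ we have $|\arg v|\le\pi/4$. So $G_t$ is holomorphic near $\overline V$, and on $\overline V$
$$|\arg u|\le\pi/4,\qquad |u|\le t^3\Lambda^2\min\{|v|,|v|^{-1}\}. \tag{24}$$

If $0<|u|\le3t^3$, then $|\arg(-G_t)|\le\pi/4+1/2<\pi/2$. If $|u|>3t^3$, then $|G_t|\ge|u|>3t^3$. Therefore, on $\overline V$,
$$|G_t|\le e^{\Lambda^2},\qquad\text{and at each point}\quad\operatorname{Re}G_t\le0\ \text{ or }\ |G_t|>3t^3. \tag{25}$$
At $z=t^2e^{i\theta}$ with $|\theta|<\beta$, we have $u=t^3\Lambda^2/(2\cos8\theta)$. Hence
$$\log|G_t(t^2e^{i\theta})|\ge\Lambda^2/12. \tag{26}$$

**Step 2: rational approximation.** Put
$$\Delta_t=\{z\in V:t<|z|<t^3\},\qquad \Gamma=\{re^{\pm i\beta}:t\le r\le t^3\},\qquad X_t=\bigcup_{\xi\in\Gamma}\overline{D(\xi,|\xi|/\Lambda)}.$$
The set $X_t$ is compact. For large $t$, it contains all points within distance $3$ of $\Gamma$, and
$$X_t\subset\{z:\operatorname{Re}z>1,\ t/2<|z|<2t^3\}. \tag{27}$$

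Orient $\Gamma$ as part of $\partial\Delta_t$. Let $\widetilde G_t$ equal $G_t$ on $\Delta_t$ and $0$ elsewhere. We claim that
$$\frac1{2\pi i}\int_\Gamma\frac{G_t(\xi)}{\xi-z}\,d\xi=\widetilde G_t(z)+o(1)\qquad\text{uniformly for }z\notin X_t. \tag{28}$$

Let $\Gamma'=\partial\Delta_t\setminus\Gamma$ and $\Gamma''=\partial V\setminus\Gamma$. At points of $\overline V$ with $|z|\le t$ or $|z|\ge t^3$, (24) gives $|G_t|\le2|u|\le2\Lambda^2t^{-5}$. Integrating the bound in (24), we get
$$\int_{\Gamma'\cup\Gamma''}|G_t(\xi)|\,|d\xi|=O(\Lambda^2t^{-2}).$$
A point within distance $1$ of both $\Gamma'$ and $\Gamma''$ is within distance $3$ of $\Gamma$. So each $z\notin X_t$ has distance at least $1$ from $\Gamma'$ or from $\Gamma''$. In the first case, Cauchy's formula for $\Delta_t$ gives (28). In the second case, we use Cauchy's formula for $V$, which applies because $G_t$ decays like $|z|^{-8}$. This gives (28), since $G_t=o(1)$ on $V\setminus\Delta_t$.

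Now divide $\Gamma$, symmetrically about the real axis, into $O(\Lambda^2)$ segments $\Gamma_i$, with points $\xi_i\in\Gamma_i$ such that $|\xi-\xi_i|\le|\xi_i|/(2\Lambda)$ on $\Gamma_i$. For $\xi\in\Gamma_i$ and $z\notin X_t$, we have
$$\frac1{\xi-z}=-\sum_{k\ge0}\frac{(\xi-\xi_i)^k}{(z-\xi_i)^{k+1}},$$
and the $k$-th term has modulus at most $2^{-k}$. Truncating these series after $\lceil\Lambda^3\rceil$ terms changes the integral in (28) by $O(t^3e^{\Lambda^2}2^{-\Lambda^3})=o(1)$.

We obtain a rational function $R_t$ of degree $O(\Lambda^5)$, with all its poles on $\Gamma$, such that
$$R_t=\widetilde G_t+o(1)\qquad\text{uniformly outside }X_t.$$
It vanishes at $\infty$, and by (26) it is nonconstant. It is symmetric about the real axis, so it has poles on both segments of $\Gamma$.

**Step 3: the function.** Choose large numbers $a_n$ such that
$$a_{n+1}>4\exp\big((\log a_n)^2\big),\qquad |R_{a_n}-\widetilde G_{a_n}|<2^{-n}\ \text{ outside }X_{a_n}.$$
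Then $|R_{a_n}(z)|<2^{-n}$ for $|z|\le a_n/2$. So
$$f=\sum_{n\ge1}R_{a_n}$$
is meromorphic in $\mathbb C$, with infinitely many poles on each of the rays $\arg z=\pm\beta$.

On the open set $\Omega=\mathbb C\setminus\bigcup_nX_{a_n}$ we have
$$|f-G_{a_n}|\le1\ \text{ on }\Omega\cap\Delta_{a_n},\qquad |f|\le1\ \text{ on }\Omega\setminus\bigcup_n\Delta_{a_n}. \tag{29}$$
By (25), every $z\in\Omega$ satisfies either $\operatorname{Re}f(z)\le1$, or $2a_n^3<|f(z)|<a_{n+1}/2$ for some $n$. In both cases $f(z)\in\Omega$, by (27).

Thus $f(\Omega)\subset\Omega$, and Montel's theorem shows that $\Omega$ lies in the Fatou set. Points of $X_{a_n}$ have arguments within $O(1/\log a_n)$ of $\pm\beta$, and poles belong to $J(f)$. Hence
$$L(f)=\{-\beta,\beta\}.$$

If $|\theta|<\beta$, then $a_n^2e^{i\theta}\in\Omega\cap\Delta_{a_n}$ for large $n$. So $\theta\in TD(f)$, by (26) and (29). If $\theta\notin[-\beta,\beta]$, then (29) gives $|f|\le1$ far out in a sector about $\theta$. As $TD(f)$ is closed,
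$$TD(f)=[-\beta,\beta].$$

Finally, let $a_n/2\le r<a_{n+1}/2$, and put $r'=\max\{r,2a_n^3\}\le16r^3$. By (27) and (29), $|f|\le1$ on the circle $|z|=r'$. The number of poles inside this circle, counted with multiplicity, is
$$O\Big(\sum_{k\le n}(\log a_k)^5\Big)=O\big((\log r)^5\big).$$
So the Nevanlinna characteristic satisfies $T(r,f)\le T(r',f)=O((\log r)^6)$, and $f$ has order zero. ∎
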